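\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}
\newcommand{\ba}{\backslash}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[$k$-connected sets and inequivalent representations]{$k$-connected Sets and Inequivalent Representations of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matroid connectivity, $k$-connected set, inequivalent representations}
\subjclass[2020]{05B35}

\begin{abstract}
In 1988, Kahn conjectured that $3$-connected matroids have a bounded number of inequivalent representations over each finite field. This is false, but Geelen and Whittle proved it for $4$-connected matroids over prime fields. We prove such a theorem for all finite fields. For every prime power $q$, we give an explicit $k$ such that vertically $k$-connected matroids have a bounded number of inequivalent $GF(q)$-representations. When $q$ is the square of an odd prime $p$, our value, $p+2$, is the least that works. The proof uses matroids that are minimal subject to containing a given $k$-connected set.
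\end{abstract}

\maketitle

\section{Introduction}

For matroid terminology, we rely on \cite{Ox}. Two representations over a field are \emph{equivalent} if row operations and column scalings turn one into the other. Over fields with more than three elements, $2$-sums produce matroids with arbitrarily many inequivalent representations. One of the main purposes of matroid connectivity theory has been to control this number. Kahn \cite{Kahn} conjectured that, over each finite field, it is bounded for $3$-connected matroids. Oxley, Vertigan, and Whittle \cite{OVW} proved this for $GF(5)$ and disproved it for every larger field. Geelen and Whittle \cite{GW} then showed that slightly more connectivity is enough for prime fields.

\begin{theorem}\label{prime}
For each prime $p$, there is a bound on the number of inequivalent $GF(p)$-representations of a $4$-connected matroid.
\end{theorem}

Geelen, Gerards, and Whittle \cite{GGW} showed that this fails for every non-prime field with at least nine elements. Their examples are the \emph{$(m,n)$-maces}, which are obtained by freely adding a point to $M(K_{m,n})$. For $n\ge m\ge3$, the $(m,n)$-mace is vertically $(m+1)$-connected. A bound for matroids of sufficiently high connectivity is part of the programme that they outline in their announcement of Rota's Conjecture \cite{Rota}. We know of no published proof of such a bound, and of no explicit connectivity that has been shown to suffice for any non-prime field other than $GF(4)$.

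For a power $q$ of a prime $p$, let
\[
k(q)=\begin{cases}4&\text{if $q=p$,}\\ p+2&\text{if $q=p^2$,}\\ 2q/p&\text{otherwise.}\end{cases}
\]
A matroid $M$ is \emph{$(k,s)$-connected} if it is $3$-connected and, whenever $\lambda(X)\le k-2$, one of $X$ and $E(M)-X$ has at most $s$ elements. The following is our main result.

\begin{theorem}\label{main}
For every prime power $q$ and positive integer $s$, there is a bound on the number of inequivalent $GF(q)$-representations of a $(k(q),s)$-connected matroid.
\end{theorem}

\begin{corollary}\label{vert}
For every prime power $q$, there is a bound on the number of inequivalent $GF(q)$-representations of a vertically $k(q)$-connected matroid.
\end{corollary}

We do not use Theorem~\ref{prime}, so we obtain a new proof of it. By the next result, $k(q)$ cannot be lowered when $q$ is the square of an odd prime. For example, the connectivity needed over $GF(9)$ is exactly five. For higher powers of a prime, we do not determine the least value.

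\begin{proposition}\label{sharp}
Let $q=p^d$ where $p$ is an odd prime and $d\ge2$, and let $m=(d-1)(p-1)+1$. For $n\ge m$, the $(m,n)$-mace has at least $(p-1)^n$ inequivalent $GF(q)$-representations.
\end{proposition}

Following Brettell et al.\ \cite{BJOSW}, a set $Z$ is \emph{$k$-connected} in $M$ if $\lambda(X)\ge\min\{|Z\cap X|,|Z-X|,k-1\}$ for all $X\subseteq E(M)$. Boros and Oxley \cite{BO} studied the matroids that are minor-minimal with a given $3$-connected set $Z$. They showed that each other element forms a triangle or a triad with two elements of $Z$. A version of this observation for arbitrary $k$ allows us to dispense with the chain theorems on which \cite{GW} depends.

In Section~\ref{base}, we show that a $3$-connected matroid with many representations has a minor in which the differences between them are spread along a long path of separations. In Section~\ref{raise}, we use a $k$-connected set to raise the connectivity of such a minor by one. This induction is in the spirit of Geelen and Joeris's work on graphs \cite{GJ}. In Section~\ref{last}, we show that, once the connectivity is high enough, the differences cannot persist.

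\section{Preliminaries}

Fix $q$, let $\F=GF(q)$, and let $k=k(q)$. All matroids will be $\F$-representable. The \emph{order} of a set $X$ is $\lambda(X)$, and $X+e$ means $X\cup\{e\}$. For sets of integers, $I<J$ means that every member of $I$ is less than every member of $J$. For indexed sets $P_j$ and elements $y_j$, we write $P_J$ for $\bigcup_{j\in J}P_j$ and $y_J$ for $\{y_j:j\in J\}$.

Besides Ramsey's Theorem and the Sunflower Lemma, we use the following \emph{free-set principle}. If each index $i$ in a large set is assigned a set $\Lambda_i$ of bounded size, then there is a large set $J$ of indices with $j\notin\Lambda_i$ for all distinct $i,j\in J$.

For disjoint sets $X$ and $Y$, let $\kappa(X,Y)$ be the least order of a set that contains $X$ and avoids $Y$. This value is attained by subsets of $X$ and $Y$ of size $\kappa(X,Y)$. Tutte's Linking Theorem (see \cite[Section 8.5]{Ox}) is the following.

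\begin{theorem}\label{link}
There is a minor with ground set $X\cup Y$ in which $X$ has order $\kappa(X,Y)$.
\end{theorem}

Let $A$ be a representation of a matroid $M$ on $E$, viewed as an assignment of vectors to the elements, and let $B$ be a basis. The elements of $B$ and of $E-B$ are \emph{rows} and \emph{columns}. We write $A[X,Y]$ for the submatrix of the standard matrix with rows $X\cap B$ and columns $Y-B$. Its rank, $\rho(X,Y)$, depends only on $M$ and $B$. The matrix $A[W]=A[W,W]$ represents the minor
\[
M[W]=M/(B-W)\ba(E-B-W),
\]
and every minor arises in this way from some basis.

For disjoint $X$ and $Y$, the order of $X$ in $M[X\cup Y]$ is
\[
\lambda(X,Y)=\rho(X,Y)+\rho(Y,X).
\]
For fixed $Y$, this is the rank function of a matroid on $E-Y$. If $X$ spans $e$ in this matroid, then $X$ \emph{spans $e$ against} $Y$. This remains true when $Y$ is replaced by a subset.

A row $u$ and a column $v$ form an \emph{edge} $uv$ of the fundamental graph if $A[u,v]\ne0$. \emph{Pivoting} on $uv$ replaces $B$ by $B-u+v$. For every other row $x$ and column $y$, it subtracts $A[x,v]A[u,y]/A[u,v]$ from $A[x,y]$.

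A set $C$ is \emph{anchored} at a subset $D$ if $\lambda(X)\ge\lambda(C)$ whenever $D\subseteq X\subseteq C$.

\begin{lemma}\label{anchor}
Let $N$ be a minor of $M$, and let $C\subseteq E(N)$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_N(C)=\lambda_M(C)$, then each subset of $C$ has the same order in $N$ as in $M$.
\item If $C$ is anchored at $D$ in $M$, then $\lambda_N(X\cup C)\le\lambda_N(X)$ whenever $D\subseteq X\subseteq E(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subseteq C$. Contracting a non-loop $e$ outside $C$ lowers the order of $Y$ exactly when $e\in\cl(Y)$, and it then lowers the order of $C$. By duality and induction, $\lambda_M(Y)-\lambda_N(Y)\le\lambda_M(C)-\lambda_N(C)$. This gives (i). In (ii), it gives $\lambda_N(X\cap C)\ge\lambda_N(C)$, and we apply submodularity.
\end{proof}

\begin{lemma}\label{kset}
In a $(k,s)$-connected matroid, every set $Y$ with $|Y|>3s$ contains a $k$-connected set $Z$ with $|Y-Z|\le s2^{|Z|}$.
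\end{lemma}

\begin{proof}
Call $X$ small if $\lambda(X)\le k-2$ and $|X|\le s$. Choose $Z\subseteq Y$ maximal such that $|Z\cap X|\le\lambda(X)$ for all small $X$. Then $Z$ is $k$-connected, and each element of $Y-Z$ is in a small set $X$ with $|Z\cap X|=\lambda(X)$. By submodularity, the union of two such sets with the same intersection with $Z$ is another such set. The bound follows.
\end{proof}

A sequence $(y_1,\dots,y_n)$ of distinct elements is \emph{$(\theta,t)$-thin} if $\theta\le\kappa(y_I,y_J)\le t$ whenever $I<J$ and $|I|,|J|\ge t$.

\begin{lemma}\label{thin}
Let $W_1,\dots,W_n$ be sets of order at most $c$ in $M$, and suppose that $y_j\in W_i$ exactly when $i=j$. If $n$ is large, then there is a large set $J$ such that, in $M[W_J]$, we have $\kappa(y_I,y_{I'})\le c^2$ for all subsets $I<I'$ of $J$.
\end{lemma}

\begin{proof}
Choose $e_{j,1},\dots,e_{j,c}$ in $W_j$, allowing repetition, that span $W_j$ against $E-W_j$. By Ramsey's Theorem, we may assume that, for $i<j$, whether $e_{i,a}\notin W_j$ depends only on $a$. When this holds, call $a$ private. For private $a$ and each $b$, we may also assume that $\lambda(e_{I,a},e_{I',b})$ is the same for all $2$-element sets $I<I'$. This value is at most one because, for fixed $I$, two of the later elements $e_{j,b}$ have the same entries against $e_{I,a}$.

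Now fix $j$, and let $Y=W_{>j}-W_{\le j}$. Then $\lambda(W_{\le j},Y)\le\sum_a\lambda(e_{\le j,a},Y)$. If $a$ is not private, then $e_{\le j,a}\subseteq W_j$, so its term is at most $c$. Otherwise, its term is at most
\[
\lambda(e_{\le j,a},W_{>j})\le\sum_b\lambda(e_{\le j,a},e_{>j,b})\le c.\qedhere
\]
\end{proof}

An \emph{$h$-strip} is a matroid with a basis and a partition $(Q,P_1,\dots,P_n,R)$ of its ground set, where $Q$ consists of rows and $R$ consists of columns, such that
\begin{enumerate}[label=(\roman*)]
\item each \emph{petal} $P_j$ induces a connected subgraph of the fundamental graph;
\item $\rho(Q,P_j)=|Q|$ and $\rho(P_j,R)=|R|$ for all $j$; and
\item $\rho(P_j,P_i)=0$ and $\rho(Q\cup P_i,P_j\cup R)\ge h$ whenever $i<j$.
\end{enumerate}
Discarding the rows and columns of some petals leaves an $h$-strip. A set \emph{splits} a petal if it contains some but not all of it.

\begin{lemma}\label{strip}
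In an $h$-strip, a set $X$ splits at most $\lambda(X)$ petals. Moreover, $\lambda(X)\ge h$ if $X$ contains one petal and avoids another, or if $X$ and its complement each meet at least $h$ petals.
\end{lemma}

\begin{proof}
Let $Y$ be the complement of $X$. In each split petal, choose an edge between $X$ and $Y$. The edges with their rows in $X$ give a non-singular triangular submatrix of $A[X,Y]$, and the others give one of $A[Y,X]$. This proves the first assertion.

Suppose that $P_i\subseteq X$ and $P_j\subseteq Y$ where, by symmetry, $i<j$. Let $m=|Q\cap Y|+|R\cap X|$. Then $\rho(X,Y)\ge h-m$. As $\rho(P_j,P_i)=0$, we also have
\[
\rho(Y,X)\ge\rho(Q\cap Y,P_i)+\rho(P_j,R\cap X)=m.
\]
Thus $\lambda(X)\ge h$. The last assertion follows from the first two.
\end{proof}

We need two ways to record how a set $X$ acts on the rest of a represented matroid. They are related to the schemes of \cite{BG}. Let $G=\spn X\cap\spn{E-X}$, a space of dimension $\lambda(X)$. The \emph{trace} of $X$ is the isomorphism class of the space $G$ together with the indexed family $(\spn C\cap G:C\subseteq X)$. Given a basis $B$ and a subset $O$ of $E-X$, the \emph{response of $X$ at $O$} assigns to each $C\subseteq X$ the space of linear dependencies of $O$ modulo $\spn{C\cup(B-X-O)}$.

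\begin{lemma}\label{trace}
Among all representations with a given trace of $X$, the number of responses of $X$ at $O$ is bounded in terms of $q$, $|O|$, and $\lambda(X)$. If $\lambda(X,O)=\lambda(X)$, then the response determines the trace.
\end{lemma}

\begin{proof}
Let $V=\spn{B-X-O}$. A combination of $O$ lies in $\spn C+V$ exactly when it lies in $(\spn C\cap G)+V$. Thus the response is determined by the trace together with the subspace
\[
\Big\{(\xi,x)\in\F^O\times G:\ \sum_{o\in O}\xi_o\,o-x\in V\Big\}.
\]
If $\lambda(X,O)=\lambda(X)$, then $G\cap V=0$ and $G\subseteq\spn O+V$. Hence $\spn C\cap G$ is naturally identified with the value of the response at $C$ modulo its value at $\emptyset$.
\end{proof}

Until the proof of Theorem~\ref{main} is complete, assume that it fails for $q$ and $s$. Let $\mathcal M$ be the class of $(k,s)$-connected matroids, which is closed under duality. For each $M$ in $\mathcal M$, fix a set $\mathcal R$ containing one representation from each equivalence class. A minor of $M$ is specified by the sets contracted and deleted, and \emph{only its representations induced by $\mathcal R$ are counted}. Let $\nu(X)$ be the number of traces of $X$ in these representations.

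A quantity is \emph{bounded}, or \emph{constant}, if it is independent of the choice of $M$. It is \emph{large} if it can be made as large as desired by that choice. We consider the following two statements.

\begin{enumerate}[leftmargin=3.5em]
\item[$\mathsf T(\theta)$.] There are constants $t$ and $c$ such that minors $N$ of members of $\mathcal M$ have arbitrarily long $(\theta,t)$-thin sequences with the following property. For some set $H$ with $|H|\le c$, each subset $X$ of $E(N)-H$ of order at most $2t$ contains at most $c\,\nu(X)^2$ terms of the sequence.
\item[$\mathsf S(\theta)$.] There is a constant $c$ such that members of $\mathcal M$ have $\theta$-strip minors with arbitrarily many petals and with the following property. Each of $Q$, $R$, and the petals has at most $c$ elements, and every $P_J$ has at least $|J|/c$ responses at $Q\cup R$.
\end{enumerate}

\section{Minor-minimal matroids with many representations}\label{base}

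In this section, we start the induction. We use the following theorem of Ding, Oporowski, Oxley, and Vertigan \cite{DOOV}. The initial minimal choice follows the idea behind totally free matroids \cite{GOVW}.

\begin{theorem}\label{doov}
For every $n\ge3$, each sufficiently large $3$-connected matroid has as a minor $U_{2,n+2}$, $U_{n,n+2}$, $M(K_{3,n})$, $M^*(K_{3,n})$, or a wheel, whirl, or tipped spike of rank $n$.
\end{theorem}

\begin{lemma}\label{start}
$\mathsf T(2)$ holds.
\end{lemma}

\begin{proof}
Take $M$ with $|\mathcal R|$ large. Let $M_0$ be a minimal $3$-connected minor on which the members of $\mathcal R$ remain pairwise inequivalent. Then $M_0$ is large, so it has a large minor $N_0$ as in Theorem~\ref{doov}. As $\F$ is finite, $N_0$ is not uniform.

Group the elements of $N_0$ into triads, triangles, pairs consisting of a spoke and the next rim element, or legs without the tip. Let $H$ consist of four groups and any tip, and let the other groups be $P_1,\dots,P_n$. Choose a basis with $N_0=M_0[E(N_0)]$ whose rows in $P_j$ are, respectively, one element, two elements, the rim element, or one element. Then every $N_0[H\cup P_J]$ is $3$-connected. Moreover, each transversal of $P_1,\dots,P_n$ is independent and coindependent. We shall freely discard groups $P_j$, keeping $n$ large.

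Call $x$ \emph{movable} if two members of $\mathcal R$ are equivalent on $M_0\ba x$. After replacing them by equivalent representations, they differ only in that they give $x$ two non-parallel vectors, $x$ and $x'$. Every subset of $E(M_0)-x$ that spans $x$ also spans $x'$. By minimality, $x$ is movable when $\co(M_0\ba x)$ is $3$-connected.

\begin{sublemma}\label{cases}
We may assume that each $P_j$ contains a movable element $x_j$ and that either
\begin{enumerate}[label=(\alph*)]
\item every $x_j$ is a column; or
\item for each $j$, there is a partition $(X_j,Y_j)$ of $E(M_0)-x_j$ such that $x_j\in\cl(X_j)\cap\cl(Y_j)$, $\lambda(X_j)=2$, and $|X_j|\ge3$, and $X_j$ contains at most one element of $E(N_0)-P_j$.
\end{enumerate}
\end{sublemma}

Take a row $x_j$ in each $P_j$. If $\si(M_0/x_j)$ is $3$-connected for half of the indices, then (a) holds after dualizing. For every other index, $x_j$ is movable by Bixby's Lemma, and $M_0/x_j$ has a vertical $2$-separation $(X_j,Y_j)$. Since $N_0[E(N_0)-P_j]$ is a $3$-connected minor of $M_0/x_j$, we obtain (b). Thus \ref{cases} holds.

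In case (a), let $X_j=\emptyset$. We may assume that two elements $a$ and $b$ of $H$ lie in no $X_j$. The elements of $\cl^*(X_i+x_i)$ outside $X_i+x_i$ form a set of corank at most two. Hence, by the free-set principle, we may assume that
\begin{equation}\label{far}
x_j\notin\cl^*(X_i+x_i)\quad\text{for all distinct $i$ and $j$.}
\end{equation}

Let $M_j$ be the extension of $M_0$ by $x_j'$, and let $L_j=\{x_j,x_j'\}$. A set $W$ containing $H\cup P_j$ \emph{links} $j$ if $\kappa(L_j,\{a,b\})=2$ in $M_j[W+x_j']$. Since $M_0$ is $3$-connected and $L_j$ has order two, $E(M_0)$ links every $j$. Choose a minimal set $W$ that contains $E(N_0)$ and every $X_j$ and that links every $j$.

\begin{sublemma}\label{local}
There are many indices $j$ each of which is linked by a set $W_j$ that contains $X_j$, has bounded order in $M_0[W]$, and contains boundedly many of the $x_i$.
\end{sublemma}

Let $e$ be an element of $W$ that is not in $E(N_0)$ or in any $X_i$. For some $j$, there is a set $S$ of order at most one in $M_j[W-e+x_j']$ that contains $L_j$ and avoids $\{a,b\}$. Then $S\cap E(N_0)=\{x_j\}$, and $S+e$ has order two in $M_j[W+x_j']$. Let $C_j+x_j'$ be the union of $X_j\cup L_j$ and all of the sets $S+e$ obtained for $j$. By submodularity, $C_j+x_j'$ has order two and is anchored at $L_j$. The sets $C_j$ cover $W-E(N_0)$, and each has at most four elements of $N_0$.

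Choose a $2$-element subset $U_j$ of $W-C_j$ with $\lambda(C_j+x_j',U_j)=2$. Then choose a set $I_j$ of at most three indices, including $j$, such that $U_j\subseteq H\cup P_{I_j}\cup C_{I_j}$. Many of the $I_j$ form a sunflower. Its kernel $I_0$ has at most two members, so $D=C_{I_0}$ has order at most four. Take nine indices $j$ from the sunflower with $x_j\notin D$. Let $I$ be the union of their sets $I_j$, and let $W'=H\cup P_I\cup C_I$. It suffices to show that $W'$ links a member of $I-I_0$.

Assume not. By Lemma~\ref{anchor}, for each $i$ in $I-I_0$, there is a set $S_i$ containing $C_i$ and avoiding $\{a,b\}$ such that $S_i+x_i'$ has order at most one in $M_i[W'+x_i']$. It meets $H\cup P_I$ only in $x_i$. Let $W''$ be the component of $M_0[W']$ containing $H\cup P_I$, and let $S_i'=S_i\cap W''$. The union of two of the $S_i'$ has order at least two, so their intersection has order zero and is empty.

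Let $j$ be one of the nine indices. As $W''$ spans $x_j'$, the set $S_j'+x_j'$ has order at most one. Hence so does $(S_j'\cup C_j)+x_j'$. Therefore $S_j'$ contains an element $w_j$ of $U_j$. By the previous paragraph, $w_j\in D$.

Remove the elements of each $S_j'-\{x_j,w_j\}$ from $M_0[W'']$ so as to keep it connected. Each $\{x_j,w_j\}$ becomes a series or parallel pair. The other part of each $2$-sum is unchanged, so the nine elements $x_j$ remain independent and coindependent. Five of the pairs are of the same kind, and $D$ splits them. Thus $\lambda(D)\ge5$. This contradiction proves \ref{local}.

By the free-set principle and Lemma~\ref{thin}, there are a constant $t$ and a large set $J$ such that $x_i\notin W_j$ for distinct $i,j\in J$, and $(x_j:j\in J)$ is $(2,t)$-thin in $N=M_0[W_J]$. Here the lower bound holds because $N_0[H\cup P_J]$ is $3$-connected.

\begin{sublemma}\label{avoid}
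For distinct $i,j\in J$, we have $\kappa(L_j,\{a,b\})=2$ in $M_j[W_J+x_j']\ba x_i$.
\end{sublemma}

In case (a), this holds because $x_i$ is a column outside $W_j$. In case (b), it follows from \eqref{far} that $X_i$ has order two in $M_j\ba x_i$. Since $M_0$ is $3$-connected and $x_i\in\cl(Y_i)$, the set $X_i$ is anchored there at any two of its elements. By Lemma~\ref{anchor}, a separation between $L_j$ and $\{a,b\}$ can therefore be modified, without raising its order, so that $X_i$ lies on one side. We can then restore $x_i$ to that side. Thus \ref{avoid} holds.

Finally, let $X$ be a set of order at most $2t$ in $N$ that avoids $\{a,b\}$. As $x_J$ is coindependent, all but at most $2t$ of the $x_j$ in $X$ are in $\cl(X-x_j)$. For each such $j$, the two representations that move $x_j$ have the same space $G=\spn X\cap\spn{E(N)-X}$. Let $\Delta_j$ be the collection of subsets $C$ of $X$ for which they give different spaces $\spn C\cap G$. Every member of $\Delta_j$ contains $x_j$.

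For $i\ne j$, by \ref{avoid} and Theorem~\ref{link}, there is a set $C'$ avoiding $\{x_i,x_j,a,b\}$ modulo which $L_j$ and $\{a,b\}$ span the same line. Then $\spn{C'+x_j}\cap\spn{a,b}$ changes when $x_j$ moves. Hence $(C'+x_j)\cap X$ is a member of $\Delta_j$ that avoids $x_i$. The collections $\Delta_j$ are therefore distinct. Each is determined by two traces and an identification of their underlying spaces, so $|X\cap x_J|\le2t+q^{4t^2}\nu(X)^2$. This proves the lemma.
\end{proof}

\section{Minimal matroids containing a $k$-connected set}\label{raise}

In this section, we raise the connectivity of a strip. The directed walks in the proof are a form of the blocking sequences of Geelen, Gerards, and Kapoor \cite{GGK}.

\begin{lemma}\label{step}
If $2\le h\le k-2$ and $\mathsf S(h)$ holds, then $\mathsf T(h+1)$ holds.
\end{lemma}

\begin{proof}
Let $\theta=h+1$, and let $M[S]$ be a long strip given by $\mathsf S(h)$. Choose a \emph{root} $z_j$ in each petal $P_j$. By Lemma~\ref{kset}, we may assume that the set $Z$ of roots is $(\theta+1)$-connected. Replace $M$ by $M[E]$, where $E$ is a minimal superset of $S$ for which this remains true.

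It suffices to find a constant $t$ and a long sequence of roots that is $(\theta,t)$-thin in some $M[W]$, where $W$ contains $Q\cup R$ and the petals of these roots. Indeed, suppose that $X$ has order at most $2t$ in $M[W]$, avoids $Q\cup R$, and contains $m$ of these roots. By Lemma~\ref{strip}, it contains at least $m-2t$ petals. Thus it has at least $(m-2t)/c$ responses at $Q\cup R$, and Lemma~\ref{trace} gives $\mathsf T(\theta)$.

Apply Ramsey's Theorem to the values $\kappa(z_I,z_J)$ with $I<J$ and $|I|=|J|=\theta+1$. If they are all $\theta$ on a long subsequence, then we are done. Thus we may assume that they are all $\theta+1$ on a large subset $Z_0$ of $Z$. Then every separation of order at most $\theta$ has at most $2\theta$ elements of $Z_0$ on one side.

Let $e\in E-S$. By minimality, $E-e$ has a partition $(X,Y)$ with
\[
\lambda(X,Y)<a=\min\{|X\cap Z|,|Y\cap Z|,\theta\},
\]
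and we may assume that $|X\cap Z_0|\le2\theta$. Then $X+e$ has order $a$ and is anchored at any $a$ of its roots. Fix such a set $X+e$, call it a \emph{cell}, and fix $a$ of its roots as its \emph{anchors}. We also regard each single element of $S$ as a cell. If it lies in $P_j$, its anchor is $z_j$. The cells cover $E$.

A \emph{weak partition} is a partition $(X_0,Y_0)$ of some $Q\cup P_J\cup R$ with $\lambda(X_0,Y_0)=h$ and with at least $\theta$ roots on each side. Given one, for distinct $u\notin Y_0$ and $v\notin X_0$, draw an \emph{arc} from $u$ to $v$ if $\lambda(X_0+u,Y_0+v)>h$. Adding elements first to one argument and then to the other gives the following.

\begin{sublemma}\label{arcs}
For disjoint sets $X\supseteq X_0$ and $Y\supseteq Y_0$, we have $\lambda(X,Y)>h$ exactly when there is an arc from $X$ to $Y$.
\end{sublemma}

Since $\kappa(X_0,Y_0)>h$, there is a directed walk from $X_0$ to $Y_0$. The \emph{cost} of a walk is the least number of consecutive segments, each contained in a cell, into which its vertices other than the first can be divided. The \emph{depth} of $(X_0,Y_0)$ is the least cost of a walk from $X_0$ to $Y_0$.

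\begin{sublemma}\label{short}
The lemma holds if the depths of weak partitions are bounded.
\end{sublemma}

Fix $3\theta$ roots $z_{J_0}$ in $Z_0$. For each set $z_I$ of $\theta$ other roots in $Z_0$, form $W_I$ from $Q\cup P_{J_0\cup I}\cup R$ by adding, for each weak partition of this set, the cells of a cheapest walk. Then $W_I$ has bounded order and has boundedly many elements of $Z_0$. By Lemma~\ref{strip} and \ref{arcs}, if $W\supseteq W_I$, then every separation of $M[W]$ of order at most $h$ has fewer than $\theta$ elements of $z_{J_0\cup I}$ on one side.

Take $\theta$ further roots $z_{I'}$ of $Z_0$ with $I<I'$. In $M[W_I\cup P_{I'}]$, call a set light if it has order at most $h$ and has fewer than $\theta$ elements of $z_{J_0}$. No light set contains $z_I$. If two light sets contain $z_{I'}$, then their intersection has order at least $h$, by Lemma~\ref{strip}, so their union is light. Hence some member of $z_I$ is in no light set containing $z_{I'}$. By Ramsey's Theorem, we may assume that its position in $I$ is the same for all $I<I'$.

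Choose many sets $I_1<I_2<\cdots$, and let $y_j$ be the root in this position in $I_j$. The free-set principle and Lemma~\ref{thin}, applied to the sets $W_{I_j}$, give a minor and a long subsequence satisfying the upper bound for thinness. Suppose that a separation of this minor of order at most $h$ has $\theta+1$ of the $y_j$ on each side. One side, $X$, has fewer than $\theta$ elements of $z_{J_0}$. Let $y_j$ be the first term in $X$, and let $z_{I'}$ consist of $\theta$ later ones. Then $X\cap(W_{I_j}\cup P_{I'})$ is light, contrary to the choice of $y_j$. This proves \ref{short}.

We may now fix a weak partition $(X_0,Y_0)$ of large depth $m$. The \emph{level} of an element is the least cost of a walk to it from $X_0$, or $m$ if there is no such walk of cost less than $m$. An arc raises the level by at most one. An \emph{$i$-arc} is an arc both of whose ends have levels in $\{i-1,i\}$.

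\begin{sublemma}\label{levels}
For disjoint $X$ and $Y$, the number of $i$ for which an $i$-arc joins $X$ and $Y$ is bounded in terms of $\lambda(X,Y)$. Each cell meets boundedly many levels.
\end{sublemma}

For $1\le j\le r$, let there be an $i_j$-arc from $u_j\in X$ to $u_j'\in Y$, where $i_1\ge3$, $i_{j+1}\ge i_j+3$, and $i_r\le m-2$. By \ref{arcs}, $X_0\cup u_{<j}$ does not span $u_j$ against $Y_0+u_j'$. Hence $\lambda(u_{\le r},Y_0\cup u'_{\le r})=r$. Also $\lambda(u_{\le r},Y_0)\le h$, so $r\le h+\lambda(X,Y)$. The first assertion follows by symmetry. If a cell contains an element of level $i$ with $1<i<m$, then the last arc entering the cell on a cheapest walk to that element is an $i$-arc. Thus \ref{levels} holds.

Take a walk $\pi$ of cost $m$ from $X_0$ to $Y_0$. Let its $i$th segment lie in the cell $C_i$ and end at $v_i$. Then $v_i$ has level $i$, and all arcs of $\pi$ between $v_{i-1}$ and $v_i$ are $i$-arcs. For $0<i<m$, let $V_i$ be the union of $C_i$, $C_{i+1}$, and the petals of the anchors of $C_i$. It has bounded order and meets boundedly many levels. Choose a large set $J$ such that $V_i$ avoids level $j$ for all distinct $i,j\in J$. Let
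\[
W=X_0\cup Y_0\cup\pi\cup V_J\quad\text{and}\quad N=M[W].
\]

For $j\in J$, all elements of $W$ of level $j$ are in $V_j$. Let $T_j^-$ and $T_j^+$ consist of the elements of $W-V_j$ of levels less than $j$ and greater than $j$. By \ref{arcs}, their orders in $N$ are at most $h+\lambda(V_j)$, which is at most some constant $t_0$.

\begin{sublemma}\label{couple}
After shrinking $J$, with $N$ unchanged, there are distinct roots $y_j\in V_j$ such that each set of order at most $t_0$ in $N$ separates $y_j$ from $v_j$ for only boundedly many $j$ in $J$.
\end{sublemma}

List the anchors of $C_j$ as $y_{j,1},\dots,y_{j,\theta}$, allowing repetition. Let $I$ be an $r$-element subset of $J$. Suppose that, for each $a$, some set of order at most $t_0$ contains $y_{I,a}$ and avoids $v_I$. The union $X$ of these sets has order at most $\theta t_0$. Add $C_j$ to $X$ for every second $j$ in $I$. By Lemma~\ref{anchor}, this can raise the order only when $C_j$ is a single element of $S$. In that case, $X$ splits the petal containing $v_j$, and this happens for boundedly many $j$.

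We obtain a set whose order is bounded independently of $r$ and which contains exactly every second $v_j$ with $j\in I$. By \ref{levels}, this is impossible for a suitable constant $r$. Thus, by Ramsey's Theorem, we may assume that there is a single $a$ for which $\kappa_N(y_{I,a},v_I)>t_0$, or the two sets meet, for every $r$-element set $I$. Let $y_j=y_{j,a}$. Then a set of order at most $t_0$ separates fewer than $2r$ of the pairs $\{y_j,v_j\}$. Applying this to singletons shows that each root occurs boundedly often, and \ref{couple} follows.

The sets $T_j^-$ and \ref{couple} show that $\kappa_N(y_I,y_{I'})$ is bounded for all $I<I'$. For the lower bound, suppose that $X$ has order at most $h$ in $N$, contains $y_I$, and avoids $y_{I'}$, where $|I|,|I'|\ge t$ for a sufficiently large constant $t$. Let $j_1<j_2$ be the two largest $j$ in $I$ with $v_j\in X$. Let $j_3<j_4$ be the two smallest $j$ in $I'$ with $v_j\notin X$. Between $v_{j_2}$ and $v_{j_3}$, the walk $\pi$ has an arc from some $u\in X$ to some $v\notin X$.

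The set $X\cap T^-_{j_1}$ has bounded order and contains all but boundedly many elements of $y_I$. By Lemma~\ref{strip}, it contains a petal $P$. Similarly, $T^+_{j_4}-X$ contains a petal $P'$. Let $X_1=X_0\cup P$ and $Y_1=Y_0\cup P'$, and work in $M[X_1\cup Y_1\cup\{u,v\}]$. By considering levels, we see that no arc leaves $X_1$ or enters $Y_1$, so both have order $h$. By Lemma~\ref{strip}, they are anchored at $P$ and $P'$. Applying Lemma~\ref{anchor} to the restriction of $X$ and then to its complement, we find that $X_1+u$ has order at most $h$. This contradicts \ref{arcs}. Hence $(y_j:j\in J)$ is $(\theta,t)$-thin for a constant $t$, as required.
\end{proof}

\section{Representations along a thin sequence}\label{last}

In this section, we complete the proof of Theorem~\ref{main}. The value of $k(q)$ comes from the first two lemmas. A \emph{simplex} in a space of dimension $a\ge1$ is a list of $a+1$ vectors that sum to zero, any $a$ of which are independent.

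\begin{lemma}\label{simplex}
Let $K$ be a connected represented matroid, and let $\gamma$ be a linear map from its space of dependencies onto a space of dimension $a\ge1$. Then some dependencies supported on circuits are mapped to a simplex.
\end{lemma}

\begin{proof}
When $a=1$, use one circuit twice. Take a counterexample with $K$ minimal. No $K/e$ is connected, since the dependencies of $K/e$ correspond to those of $K$, and its circuits lift to circuits. Hence every $K\ba e$ is connected. Then $\gamma$ is injective, for otherwise we could delete an element in the support of a vector in its kernel.

A minimally connected matroid with at least two elements has a $2$-cocircuit \cite{Murty}, so $K$ has a $2$-circuit $\{e,e'\}$. Take a simplex for $K\ba e$. It spans the dependencies of $K\ba e$, so one of its circuits, $C$, contains $e'$. Writing that dependency as the sum of dependencies on $\{e,e'\}$ and $C-e'+e$ gives a simplex for $K$, a contradiction.
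\end{proof}

\begin{lemma}\label{singular}
Let $\Gamma\subseteq\F^a$ and $\mathcal B\subseteq\F^b$ be sets of non-zero column and row vectors, each containing a simplex. Let $\mathcal G$ be an additive group of $a\times b$ matrices. Assume that $\mathcal G_\gamma=\{\beta:\gamma\beta\in\mathcal G\}$ spans $\F^b$ for each $\gamma\in\Gamma$, and symmetrically for $\mathcal B$. If $a+b>k-2$, then, for every $a\times b$ matrix $\Omega$, there is a square singular matrix
\[
\begin{pmatrix}\Omega+g&S\\ S^*&0\end{pmatrix}
\]
in which $g\in\mathcal G$, the columns of $S$ are independent members of $\Gamma$, and the rows of $S^*$ are independent members of $\mathcal B$.
\end{lemma}

\begin{proof}
Suppose that $a\ge q/p$. Choose $S^*$ with $b-1$ rows, and take $\chi\ne0$ with $S^*\chi=0$. Write $\Omega\chi=\sum w_i\gamma_i$, where $\gamma_0,\dots,\gamma_a$ is a simplex in $\Gamma$. Each of the $a+1$ cosets $w_i+\mathcal G_{\gamma_i}\chi$ in $\F$ has at least $p$ elements, so two of them meet. Thus, for some $g$, two coefficients of $(\Omega+g)\chi$ are equal. This vector is then spanned by the other $a-1$ members of the simplex, which we take as $S$.

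By symmetry, we may now assume that $a,b\le q/p-1$. By the definition of $k$, it follows that $q=p^2$, that $p\ge3$, and that $a,b\ge2$. Take a basis $\gamma_1,\dots,\gamma_a$ in $\Gamma$, and let $S$ consist of $\gamma_3,\dots,\gamma_a$. Choose $S^*$ with $b-2$ rows.

Up to scaling, there are $p^2+1$ non-zero vectors $\chi$ with $S^*\chi=0$. For $i\in\{1,2\}$, two members of $\mathcal G_{\gamma_i}$ are independent modulo the rows of $S^*$. Their products with $\chi$ are dependent over $GF(p)$ for exactly $p+1$ of these choices. As $2(p+1)<p^2+1$, some $\chi$ has $\mathcal G_{\gamma_1}\chi=\mathcal G_{\gamma_2}\chi=\F$. Hence, for some $g$, the columns of $S$ span $(\Omega+g)\chi$.
\end{proof}

\begin{lemma}\label{rigid}
If $\theta\ge2$ and $\mathsf T(\theta)$ holds, then $\theta\le k-2$ and $\mathsf S(\theta)$ holds.
\end{lemma}

\begin{proof}
Take $N$, $H$, and a long sequence $(y_1,\dots,y_n)$ as in $\mathsf T(\theta)$, and let $E=E(N)$. By Ramsey's Theorem, we may assume that $\kappa(y_I,y_J)$ has the same value $\ell\le t$ for all $I<J$ of size at least $t$. For $t\le j\le n-t$, let $E_j$ be the smallest set of order $\ell$ that contains $y_{\le j}$ and avoids $y_{>j}$. By submodularity, these sets are nested. Call each $E_j-E_{j-1}$ a \emph{bag}, and call a union of consecutive bags an \emph{interval}.

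Apply Theorem~\ref{link} to $E_t$ and $E-E_{n-t}$, and take a basis of the resulting minor that contains a basis of $E_t$. This gives a basis of $N$, a set $Q$ of $\ell$ rows in $E_t$, and a set $R$ of $\ell$ columns outside $E_{n-t}$, with $\rho(Q,R)=\ell$. A basis is \emph{admissible} if it agrees with this one outside the bags and has $\rho(Q,R)=\ell$.

Given an admissible basis and a representation $A$, for a row $u$ and a column $v$, write
\[
\Omega=A[Q,R],\quad \beta_u=A[u,R],\quad\gamma_v=A[Q,v],\quad U[u,v]=\beta_u\Omega^{-1}\gamma_v.
\]
We call $\beta_u$ and $\gamma_v$ the \emph{marks} of $u$ and $v$, and we call $\beta\Omega^{-1}\gamma$ the \emph{pairing} of $\beta$ and $\gamma$. The \emph{effect} of an edge $uv$ is the matrix $\gamma_v\beta_u/A[u,v]$. Pivoting on $uv$ subtracts the effect from $\Omega$. The new basis is admissible exactly when $A[u,v]\ne U[u,v]$, and then
\begin{equation}\label{inverse}
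\Omega^{-1}\text{ changes by a multiple of }\Omega^{-1}\gamma_v\beta_u\Omega^{-1}.
\end{equation}

As $E_j$ has order $\ell$, we have $A[E-E_j,E_j]=0$ and $A[E_j,E-E_j]=U[E_j,E-E_j]$. Thus, on the bags, $A$ is block upper triangular. The matrix $A-U$, which results from pivoting on $\Omega$, is block lower triangular. We note three consequences.
\begin{enumerate}[label=(\roman*)]
\item Exchanging the rows and columns in a set $Y$ gives an admissible basis exactly when $A[Y]$ and $(A-U)[Y]$ are non-singular. Hence admissible bases can be chosen independently in the different bags.
\item For an interval $T$, the matrices $A[T]$ and $U[T]$ depend only on the part of the basis in $T$. The components of $N[T]$ do not depend on the basis.
\item If $X\subseteq T$, then $\lambda(X,E-T)=\rho(Q,X)+\rho(X,R)$. This equals $\lambda(X)$ when $X$ is a union of components of $N[T]$.
\end{enumerate}

\begin{sublemma}\label{guards}
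There are consecutive intervals $F^-,F,F^+$, with $F$ having many bags, and an admissible basis $B$ with the following property. In every admissible basis that differs from $B$ only within $F$, each non-zero mark in $F^-\cup F\cup F^+$ is parallel to a mark of the same kind in $F^-$ and to one in $F^+$.
\end{sublemma}

Count the parallel classes of non-zero row marks and of non-zero column marks in an interval $T$. By (iii), the total depends only on the part of the basis in $T$. Let $\sigma(T)$ be its maximum over all admissible bases. Then $\sigma$ is bounded and monotone. Repeatedly dividing an interval into thirds, we find $F^-,F,F^+$ with $\sigma(F^-)=\sigma(F^+)=\sigma(F^-\cup F\cup F^+)$. Choosing $B$ to attain the first two maxima proves \ref{guards}.

From now on, all bases differ from $B$ only within $F$. The column marks in $F^-$ and the row marks in $F^+$ are then independent of the basis. We call their non-zero multiples \emph{points} and \emph{copoints}. Whether two marks are parallel is determined by the matroid.

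A row of $F$ is \emph{inert} if it has no neighbour in $F^+$, that is, if its mark pairs to zero with every point. Inert columns are defined dually. A \emph{component} will mean a component of $N[F]$. It is inert if all its elements are, a property that, by (ii), is independent of the basis. An inert component lies in one bag. Every choice of basis within it is admissible, and changing that choice affects no marks of other components.

We shall often use the following operation and its dual. Let $x_0\dots x_m$ be an induced path in $F$ with $m\ge2$, where $x_m$ is a column and $U[x_{m-1},x_m]=0$. Pivoting on $x_{m-1}x_m$ is admissible. It preserves the path $x_0\dots x_{m-2}$ and its marks, except that a non-zero multiple of the mark of $x_m$ is added to that of $x_{m-2}$. We call this \emph{shortening} the path.

Fix one representation $A^0$. The \emph{type} of an inert component records the sets of row marks, column marks, and effects that occur in it in $A^0$, over all of its bases. There are boundedly many types. \emph{Reserve} $q^{\ell^2}+2\ell+1$ components of each type, or all of them if there are fewer. In each reserved component, for each effect that occurs, fix a basis and a \emph{reference edge} with that effect in $A^0$.

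\begin{sublemma}\label{reference}
Let $K$ be an unreserved inert component whose column and row marks in $A^0$ span spaces of dimensions $a,b\ge1$, where $a+b>k-2$. These spaces have proper subspaces $V_1$ and $V_2$ with the following property. In any basis of $K$, an edge $uv$ with $\gamma_v\notin V_1$ and $\beta_u\notin V_2$ has the same effect as some reference edge in every representation.
\end{sublemma}

Choose $Q'\subseteq Q$ and $R'\subseteq R$ with $\rho(Q',K)=|Q'|=a$ and $\rho(K,R')=|R'|=b$, and restrict marks to these coordinates. Let $\Gamma$ and $\mathcal B$ consist of the non-zero multiples of the marks in the type of $K$, and let $\mathcal G$ be the additive group generated by its effects. The mark of a column is a fixed linear function of the dependency on its fundamental circuit in $K$. Hence $\Gamma$ contains a simplex, by Lemma~\ref{simplex}.

Given a column $v$ and a hyperplane of $\F^b$, take a shortest path from $v$ to a row whose mark is outside the hyperplane. Repeated shortening yields such a row adjacent to $v$, without changing $\gamma_v$. Thus each $\mathcal G_\gamma$ spans $\F^b$. By duality, Lemma~\ref{singular} applies. Let $D$ be the matrix that it gives for $\Omega[Q',R']$. A left and a right null vector of $D$ restrict to non-zero functionals on $\F^a$ and $\F^b$. Let $V_1$ and $V_2$ be their kernels.

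Now take $uv$ as in the statement, and a reference edge $u_1v_1$ with the same effect in $A^0$, in a component $K_1$ of the same type. Choose a basis as follows. On $K$, use the given basis. On $K_1$, use the basis obtained by pivoting on $u_1v_1$. In distinct further reserved components of this type, choose bases that exhibit the columns of $S$ and the rows of $S^*$ as marks, up to scaling. The changes to $\Omega[Q',R']$ available from any one component of this type form a generating subset of $\mathcal G$ that contains zero. The sum of $|\mathcal G|$ such subsets is $\mathcal G$. We can therefore use the remaining reserved components to make $D$ appear, up to scaling, as a submatrix of $A^0$.

Pivoting on $uv$ raises the rank of this submatrix. Then pivoting back in $K_1$ restores it. These are properties of the matroid, so they hold in every representation. In any representation, the effects $\tau$ of $uv$ and $\tau_1$ of $u_1v_1$ are parallel matrices of rank one. Since adding $-\tau$ raises the rank, so does adding any non-zero multiple of $\tau$. But adding $\tau_1-\tau$ does not. Hence $\tau=\tau_1$, and \ref{reference} holds.

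The \emph{signature} of a member of $\mathcal R$ consists of its matrix $\Omega$ for $B$, the effects of the reference edges, and the marks of one chosen element from each parallel class of column marks in $F^-$ and of row marks in $F^+$. There are boundedly many signatures.

Let $A$ and $A'$ have the same signature. By \ref{guards}, in each admissible basis, if an element $x$ of $F^-\cup F\cup F^+$ has a non-zero mark, then its mark in $A'$ is a multiple $\mu(x)$ of its mark in $A$. For an edge, let $\mu(uv)=A'[u,v]/A[u,v]$. Call $uv$ \emph{bad} if its effects in $A$ and $A'$ differ, that is, if both marks are non-zero and $\mu(uv)\ne\mu(u)\mu(v)$.

\begin{sublemma}\label{exists}
Let $X$ be a union of components of $N[T]$ for an interval $T\subseteq F$. If $X$ has different responses at $Q\cup R$ in $A$ and $A'$, then there is an admissible basis, differing from $B$ only within $X$, for which $A$ and $A'$ have the same $\Omega$, and $X$ contains a bad edge on which pivoting is admissible.
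\end{sublemma}

Suppose not, and let $C\subseteq X$. Starting from $B$, make admissible pivots in $X$ that exchange a row outside $C$ with a column in $C$, for as long as possible. None of these edges is bad, so the matrices $\Omega$ continue to agree. Let $B'$ be the final basis, and let $Y$ be the symmetric difference of $C$ and $B'\cap X$. Every non-zero entry of $A[Y]$ equals the corresponding entry of $U$, and the same holds for $A'$. After scaling the elements of $Y$ so that their marks agree, $A$ and $A'$ therefore agree on $Q\cup Y\cup R$. Hence the two responses agree at $C$. This contradiction proves \ref{exists}.

Suppose that a row $y$ has neighbours $x$ and $v$ with non-zero, non-parallel marks, and that $yx$ is an edge of $F$ on which pivoting is admissible. After the pivot, $v$ has mark $\gamma_v-\gamma_xA[y,v]/A[y,x]$. This is parallel to its mark in $A'$, so
\begin{equation}\label{ratio}
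\frac{\mu(v)}{\mu(yv)}=\frac{\mu(x)}{\mu(yx)},\quad\text{and the pivot does not change $\mu(v)$.}
\end{equation}

\begin{sublemma}\label{move}
Let $uv$ be a bad edge in $F$. Take a shortest path in $F$ from $\{u,v\}$ to a column whose mark lies outside a given subspace $V$ containing $\gamma_v$. If $u$ and all rows of the path are inert, then pivots at inert rows yield a bad edge whose row has mark $\beta_u$ and whose column has its mark outside $V$.
\end{sublemma}

Shorten the path until it has one or two edges. This does not affect $u$ or $v$. If the path is $ux$, then $ux$ is bad by \eqref{ratio}. If it is $vyx$, then pivot on $yx$. The mark of $v$ leaves $V$, the row $u$ is unchanged, and $uv$ remains bad by \eqref{ratio}. Thus \ref{move} holds.

\begin{sublemma}\label{classify}
Let $uv$ be an edge given by \ref{exists}, and suppose that its component $K$ is not reserved. Then either $K$ is inert and $\lambda(K)\le k-2$, or $U[u,v]\ne0$ and $\lambda(K)=2$.
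\end{sublemma}

Suppose that $\beta_u$ has non-zero pairing with a point not parallel to $\gamma_v$. Then $u$ has a neighbour $x$ in $F^+$ with such a mark. As $A[u,x]=U[u,x]$ and the pairings in $A$ and $A'$ agree, $ux$ is not bad. By \eqref{ratio}, neither is $uv$, a contradiction. Hence $\beta_u$ pairs to zero with every point not parallel to $\gamma_v$, and dually. In particular, either $U[u,v]\ne0$, or both $u$ and $v$ are inert.

Suppose that $U[u,v]\ne0$ and $\lambda(K)>2$. Write $\beta$ and $\gamma$ for the present marks of $u$ and $v$. Take an element nearest to $\{u,v\}$ whose mark is not a multiple of $\beta$ or $\gamma$. By duality, we may assume that it is a column. There is an induced path to it from $v$ on which all other marks are such multiples. The last mark pairs to zero with $\beta$, so we may shorten the path. By \eqref{inverse}, this does not change $\beta\Omega^{-1}$, so we may continue until only $v$ remains. Its mark is then a point that is not parallel to $\gamma$ and has non-zero pairing with $\beta$, a contradiction.

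Now let $u$ and $v$ be inert. Suppose that $K$ is not inert. By duality, we may assume that a nearest non-inert element is a column. Apply \ref{move}, with $V$ the space of vectors that pair to zero with every copoint. We obtain a bad edge with exactly one inert end, on which pivoting is admissible. By \eqref{inverse}, pivots at inert rows do not change the pairing between points and copoints. Thus the first paragraph of this argument gives a contradiction.

Hence $K$ is inert. If $\lambda(K)>k-2$, then \ref{move} and its dual give a bad edge whose marks in $A^0$ lie outside the subspaces in \ref{reference}. But no reference edge is bad. This completes the proof of \ref{classify}.

Group the components according to the spans of their row marks and of their column marks in $A^0$, and call the union of each group a \emph{class}. There are boundedly many classes, and a class has the same order as each of its components. Take many disjoint intervals $T_1,T_2,\dots$ in $F$, in their natural order, that avoid $H$ and the reserved components. We choose them so that the number of bags in each is large in terms of the number of intervals.

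Let $X_j$ be the union of the sets $L\cap T_j$ over all classes $L$ having at least $t$ terms of the thin sequence in $T_j$. By thinness and (iii), each such class has order at least $\theta$. The set $X_j$ has order at most $2\ell$ and contains all but boundedly many of the terms in $T_j$. By $\mathsf T(\theta)$ and Lemma~\ref{trace}, it has a large number of responses at $Q\cup R$.

We choose a basis $B_j$ and an edge $u_jv_j$ in $X_j$ for each $j$ in turn. There are two members of $\mathcal R$ that have the same signature, agree on $Q\cup R\cup\{u_i,v_i\}$ in the basis $B_i$ for all $i<j$, and give $X_j$ different responses. Apply \ref{exists} to them. By \ref{classify}, and as $k\ge4$, it follows that $\theta\le k-2$. We may assume that all of the edges $u_jv_j$ lie in one class $L$ and satisfy the same alternative of \ref{classify}. Combine the $B_j$ into one admissible basis.

Suppose first that the components containing these edges are inert. They are distinct. Choose $Q'$ and $R'$ for them as in the proof of \ref{reference}. In the $j$th component, select $u_j$, $v_j$, and at most $2\ell$ elements whose marks span those of the component. Starting from $\{u_j,v_j\}$, repeatedly attach a nearest unattached selected element by a shortest path $x_0\dots x_m$. If $m\ge5$, first pivot on $x_2x_3$. This reduces the distance and changes no entries or marks of the selected or attached elements.

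We obtain connected sets $P_j$ of bounded size. There are no edges between different $P_j$, and $|Q'|+|R'|=\lambda(L)\ge\theta$. Hence $Q'$, the $P_j$, and $R'$ form a $\theta$-strip. For each $j$, two representations agree on the effects of the earlier edges and differ on that of $u_jv_j$. Thus each $P_J$ has at least $|J|$ responses at $Q'\cup R'$, as required.

Finally, suppose that $\lambda(L)=\theta=2$ and every $U[u_j,v_j]$ is non-zero. The marks of each kind in $L$ are parallel. By (ii), for every $J$, the list of ratios
\begin{equation}\label{list}
\big(U[u_j,v_j]/A[u_j,v_j]:j\in J\big)
\end{equation}
takes at least $|J|$ values. Renumber the edges from $0$ to $m+1$, and let $P=\{v_0,u_1,v_1,\dots,u_m,v_m,u_{m+1}\}$. Cut $L$ into $L^-$ and $L^+$ between $T_1$ and $T_2$, and let $P^\pm=P\cap L^\pm$. Each $L^\pm$ has order two and contains $t$ terms of the thin sequence, so $\kappa(L^-,L^+)=2$. In $N_1=N[E-(L-P)]$, each $P^\pm$ still has order two. By Lemma~\ref{anchor}(i), $\kappa_{N_1}(P^-,P^+)=2$. Thus $N_1$ has a minor $N_2$ on $P$ in which $P^-$ has order two.

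In any representation, write $\gamma_v=g_v\gamma_{v_0}$ and $\beta_u=b_u\beta_{u_{m+1}}$ for $u,v\in P$. Let $r_u$ be the row of $[I\,|\,A[P]]$ indexed by $u$, and let $g$ be the vector with entries $g_v$ on the columns and zero on the rows. Note that $r=r_{u_{m+1}}$ is a unit vector. The row space of $N_1|P$ is spanned by $g$ and the $r_u$. That of the contraction of $N_1$ onto $P$ is spanned by the vectors $r_u-b_ur$.

The row space of $N_2$ lies between these two spaces. It equals neither of them, nor the span of the $r_u$, since $P^-$ has order at most one in each of these three cases. Hence it is spanned by the vectors $r_u-b_ur$ and one vector $g+\omega r$.

This gives a standard matrix for $N_2$ with rows $v_0,u_1,\dots,u_m$. For $1\le i<j\le m$, its submatrices on $\{v_0,u_i\}\times\{v_j,u_{m+1}\}$ are all scalings of one another, and they are non-singular because $P^-$ has order two. Thus $N_2$ is a $2$-strip with petals $\{u_j,v_j\}$, and with $\{v_0\}$ and $\{u_{m+1}\}$ in the roles of $Q$ and $R$. Pivoting on $u_jv_j$ changes its entry $\omega$ by $g_{v_j}b_{u_j}/A[u_j,v_j]$. Up to a common non-zero factor, these numbers form the list \eqref{list}. Hence each $P_J$ has at least $|J|/q$ responses, and the lemma follows.
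\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that the theorem fails. By Lemma~\ref{start}, $\mathsf T(2)$ holds. Applying Lemmas~\ref{rigid} and~\ref{step} alternately, we obtain $\mathsf T(k-1)$. This contradicts Lemma~\ref{rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vert}]
Simplification does not change the number of inequivalent representations. A simple vertically $k$-connected matroid is $3$-connected, and each of its separations of order at most $k-2$ has a side of rank at most $k-2$. If it is $GF(q)$-representable, then it is $(k,q^{k-2})$-connected, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We refine the construction in \cite{GGW}. Represent $M(K_{m,n})$ by a signed vertex--edge incidence matrix. A vector $(c_v)$ whose entries sum to zero is a free extension exactly when no side of a bond has sum zero. Every bond either isolates a vertex of the $n$-element class or splits the $m$-element class.

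Extend $1$ to a basis $1,\alpha_1,\dots,\alpha_{d-1}$ of $GF(q)$ over $GF(p)$. Give the vertices of the $n$-element class arbitrary non-zero values in $GF(p)$. Give each value $\alpha_i$ to $p-1$ vertices of the other class, and choose the value at its last vertex so that the total is zero. If a bond splits this class, then the side avoiding the last vertex has its sum outside $GF(p)$. Thus each of the $(p-1)^n$ choices represents the mace. No two of these vectors are parallel, and $M(K_{m,n})$ is connected, so the representations are inequivalent.
\end{proof}

\end{document}
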